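\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Parametric and nonparametric modelling of oscillatory time series
from their turning points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recovering the nonlinearity of a differential equation from one noisy
component appears to be as hard as estimating the highest derivative in the
equation. We show that it is much easier if the time series oscillates. We
treat scalar equations of any order $m\ge2$ with unknown linear coefficients
and an unknown nonlinearity that has $\beta\ge2$ derivatives. Each turning
point of the series yields a value of the Abel transform of the nonlinearity.
From these values we construct one convex set of models that serves both to
test a proposed equation and to find a better one. For $N$ densely sampled
data, the uniform error is of order $(\log N/N)^{\beta/(2\beta+2)}$ on
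amplitudes covered by turning points, whatever the order $m$. On amplitudes
that are only crossed, the exponent is $\beta/(2\beta+2m+1)$. Both rates are
optimal, for estimation and for testing, if the series is treated in pieces of
bounded length. For a third order circuit equation and $\beta=2$, turning
points raise the exponent from $2/11$ to $1/3$.
\end{abstract}

\begin{keyword}
Chaotic time series; nonparametric modelling; model validation;
Abel transformation; optimal rates of convergence.
\end{keyword}
\end{frontmatter}

\section{Introduction} \label{intro}

A differential equation inferred from a time series can be interpreted only as
far as its accuracy is known. Typically a single noisy component is recorded,
and the least certain part of the equation is its nonlinearity. Timmer et
al.~\cite{timmer} studied this situation for a chaotic circuit described by
\begin{equation} \label{circuit}
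 x^{(3)}+a_2\ddot x+a_1\dot x+g(x)=0\;.
\end{equation}
They fitted a proposed $g$ by multiple shooting~\cite{bock} and concluded that
its form, and not just its parameters, was wrong. A nonparametric regression
on estimated derivatives~\cite{ace} suggested a new form, and a second fit
reproduced the attractor very well. This strategy has no error bounds, for two
reasons. Firstly, a poor fit may stem from a local minimum. Secondly, the
regression needs the third derivative of the data, and the influence of the
noise on this step was left open.

Much has been learned since. Derivatives can be avoided by integrating against
test functions~\cite{shinbrot}, and for finitely many parameters this method
now has a theory of convergence and of noise in the
regressors~\cite{brunel,messenger,wendy}. There are goodness-of-fit
tests~\cite{hooker,liu} and, for fully observed first order systems,
confidence bands~\cite{dai}. The sharp nonparametric results known to us all
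give the rate of a derivative estimate. For a right hand side with $\beta$
derivatives and $N$ data, the error is $N^{-\beta/(2\beta+3)}$ for a monotone
solution of a scalar first order equation~\cite{paul}. For a fully observed
system in $d$ dimensions it is $N^{-\beta/(2\beta+2+d)}$ in the most
favourable of the designs studied in~\cite{schoetz,siebel}. For an equation of
order $m$, the corresponding benchmark is the rate $N^{-\beta/(2\beta+2m+1)}$
for the $m$th derivative of the solution~\cite{stone}.

In this paper we show that an oscillating solution allows for the rate
$N^{-\beta/(2\beta+2)}$, up to a logarithm. The noise then costs half a
derivative instead of $m$ derivatives. The exponent exceeds all those just
quoted, which concern other classes of problems, although only one component
is observed. The reason is that the trajectory stays in an interval of width
$h$ for a time of order $h$ if it crosses it, but for a time of order
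$\sqrt h$ if it turns there. Our procedure needs no initial guesses, has no
local minima, and separates wrong parameters from a wrong type of model with a
controlled probability of error. We also prove matching lower bounds.

Abel's equation is a classical tool for oscillators of second order. It gives
a potential from the period of oscillation~\cite{landau} and a force from a
frequency shift in atomic force microscopy~\cite{sader}. The exponent
$\beta/(2\beta+2)$ is familiar from linear Abel problems~\cite{hall,donoho}.
Extrema of a time series have also been used to eliminate a derivative from a
delay equation~\cite{buenner}. What is new here is a local reduction to Abel's
equation that works for every order, without periodicity or conserved energy,
and with unknown coefficients and noisy amplitudes, together with the proof
that it is optimal.

Section~\ref{methods} describes the procedure and Section~\ref{data} the
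conditions on the time series. The error bounds and their optimality are
derived in Section~\ref{results}. All results are analytical.

\section{Methods} \label{methods}

\subsection{Weak residuals and admissible models} \label{weak}

We consider, for $m\ge2$,
\begin{align}
 &L_ax+g(x)=0\;,\qquad L_ax=x^{(m)}+\sum_{k=1}^{m-1}a_kx^{(k)}\;,\label{dyn}\\
 &y_i=x(t_i)+\eta_i\;,\qquad t_i=i\Delta\;,\quad i=1,\dots,N\;,\quad
 T=N\Delta\;.\label{obs}
\end{align}
The $\eta_i$ are independent and satisfy
$E[e^{\lambda\eta_i}]\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. This
includes Gaussian and uniform noise. Only the bound $\sigma$ has to be known.

Fix an integer $\beta\ge2$ and constants $0<\kappa\le1\le M$. The class
$\Theta$ consists of all $(a,g)$ with $|a_k|\le M$ and $|g^{(l)}|\le M$ for
$0\le l\le\beta$. The interval $[0,T]$ consists of one or more \emph{pieces}
of length at least $\kappa$. On each piece, $x$ solves Eq.~(\ref{dyn}) with the
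same $(a,g)\in\Theta$, and $|x^{(l)}|\le M$ for $l<m$. Values of $g$ away from
the range of $x$ are irrelevant. Differentiation of Eq.~(\ref{dyn}) gives a
constant $M_1\ge1$ with
\[
 |x^{(l)}|\le M_1\;,\qquad 0\le l\le\nu:=\beta+m\;.
\]
Constants $C$ and those implied by $\lesssim$ and $O(\cdot)$ depend only on
$m,\beta,M,\kappa$ and on the fixed intervals and auxiliary functions
introduced below. How large $N$ has to be may also depend on $\sigma$.

The two resolutions of the problem are
\begin{equation} \label{scales}
 h=\Big(\frac{\sigma^2\log N}{N}\Big)^{1/(2\beta+2)},\qquad
 \ell=\Big(\frac{\sigma^2\log N}{N}\Big)^{1/(2\beta+2m+1)}.
\end{equation}
We also use
\begin{equation} \label{aux}
 \zeta=h^{\beta+1/2},\qquad \delta=\zeta^{1/\beta},\qquad
 b=\delta^{1/\nu},\qquad \mu=b^{\nu-2}.
\end{equation}
Note that $\delta=o(h)$ and, since $\nu\ge4$, that
$\mu\le\delta^{1/2}=h^{1/2+1/(4\beta)}$.

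Split the data into $\beta$ interlaced subsamples according to
$i\equiv r \pmod\beta$. Let $K$ be a smooth kernel with support in $[-1,1]$,
integral one, and vanishing moments of orders $1,\dots,\nu-1$. Put
$K_c(t)=K(t/c)/c$ and
\begin{equation} \label{smooth}
 z(t)=\beta\Delta\sum_{i\equiv0}K_b(t-t_i)\,y_i\;,\qquad
 Y_r(t)=\beta\Delta\sum_{i\equiv r}K_h(t-t_i)\,y_i
\end{equation}
for $1\le r<\beta$. The pilot curve $z$ will be used to choose test functions.
The $Y_r$ are independent of it and of each other.

For a test function $W$ that vanishes near the ends of the pieces and a trial
model $(\tilde a,\tilde g)$, define the residual
\begin{equation} \label{resid}
 S_W(\tilde a,\tilde g)=\int(L_{\tilde a}^*W)\,Y_1\,dt+
 \int W\sum_{l=0}^{\beta-1}\frac{\tilde g^{(l)}(z)}{l!}
 \prod_{r=1}^{l}(Y_r-z)\,dt\;.
\end{equation}
Here $L^*$ arises from $L$ by replacing $d/dt$ with $-d/dt$. The sum is a
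Taylor expansion of $\tilde g(x)$ about $z$ in which every factor $x-z$ is
estimated from a different subsample. This way of removing bias is known from
the estimation of smooth functionals, see e.g.~\cite{koltchinskii}.

Write $\|W\|_{k,p}=\sum_{l\le k}\|W^{(l)}\|_{L^p}$ and allow the tolerance
\begin{equation} \label{tol}
 \lambda(W)=C_0\Big(\sigma\sqrt{\Delta\log N}\,\|W\|_{m,2}
 +h^\nu\|W\|_{m,1}+\zeta\,\|W\|_{0,1}\Big)\;.
\end{equation}
For the family $\mathcal W$ given below, the \emph{admissible models} are
\begin{equation} \label{conf}
 \mathcal C=\{(\tilde a,\tilde g)\in\Theta:\ |S_W(\tilde a,\tilde g)|\le
 \lambda(W)\ \text{ for all }W\in\mathcal W\}\;.
\end{equation}
Regions defined by bounds on residuals are used in regression~\cite{davies}.
The residual is affine in $(\tilde a,\tilde g)$, so $\mathcal C$ is convex.
Any of its members can be taken as the estimate.

\subsection{Turning points and the Abel transformation} \label{abel}

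Let $J$ be a compact interval on which $g$ is wanted, lying in the interior of
a bounded interval $I$. For $R>0$ let $J_k$ be $J$ enlarged by $5Rk$ on both
sides. Put $k_0=4\beta^2+2$ and $t_0=\kappa/(16M_1)$. We fix $R$,
independently of $N$, so small that $R\le\kappa t_0^2/32$, that
$J_{k_0+1}\subset I$, and that the bracket in Eq.~(\ref{gram}) below is
positive.

Let $\chi$ be smooth and nonincreasing, with $\chi(y)=1$ for $y\le R/2$ and
$\chi(y)=0$ for $y\ge R$. The truncated Abel kernel is $A(y)=\chi(y)/\sqrt y$
for $y>0$ and zero otherwise. For $y>0$ one has $(A*A)(y)=\pi Q(y)$ with
\[
 Q(y)=\frac1\pi\int_0^1\frac{\chi(\theta y)\,\chi((1-\theta)y)}
 {\sqrt{\theta(1-\theta)}}\,d\theta\;.
\]
The function $Q$ is smooth, equals one for $y\le R/2$, and vanishes for
$y\ge2R$. Hence $\rho=-Q'$ is smooth with support in $[R/2,2R]$. Integration
by parts in $(A*A)*f'$ gives, for every $f\in C^1$, the local inversion
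formula
\begin{equation} \label{inversion}
 f=\frac1\pi\,A*(A*f)'+\rho*f\;.
\end{equation}
The three smooth functions
\[
 \omega_1(s)=\chi(s^2),\qquad\omega_2(s)=|s|\,\rho(s^2),\qquad
 \omega_3(s)=s\,\chi(s^2)
\]
vanish for $s^2\ge2R$. The substitution $y=s^2$ and the oddness of $\omega_3$
show that
\begin{equation} \label{three}
 \int\omega_i(s)f(u-s^2)\,ds=
 \begin{cases}(A*f)(u),&i=1,\\ (\rho*f)(u),&i=2,\\ 0,&i=3.\end{cases}
\end{equation}

Near a maximum of height $u$, the series has the form $u-s^2$ in a suitable
time coordinate $s$. To use this, let $\tau_j$ be all times with
$\dot z(\tau_j)=0$ and $\ddot z(\tau_j)\le-\kappa/2$ that are at least
$\kappa/2$ away from the ends of their piece. Put $\hat u_j=z(\tau_j)$. On the
window $|t-\tau_j|\le t_0$ define
\begin{equation} \label{morse}
 s_j(t)=\operatorname{sign}(t-\tau_j)\sqrt{\hat u_j-z(t)}\;,\qquad
 w_{j,i}(t)=\omega_i(s_j(t))\,\dot s_j(t)\;,
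\end{equation}
and set $w_{j,i}=0$ outside. Although $A$ is singular, $w_{j,1}$ varies only
on a time scale of order one. Its $m$ derivatives in Eq.~(\ref{resid})
therefore do not amplify the noise.

The family $\mathcal W$ consists of three kinds of functions.
\begin{itemize}
\item[(a)] For each cell $[nh,(n+1)h)$, $n\in\mathbb Z$, that contains heights
$\hat u_j$: the mean of $w_{j,1}$ and the mean of $w_{j,2}$ over these $j$.
\item[(b)] For $k=2,\dots,m$: the function
$T^{-1}\sum_{\hat u_j\in J_1}z^{(k)}(\tau_j)\,w_{j,3}$.
\item[(c)] For each level $\xi\in\ell\mathbb Z$, take the times at which
$z=\xi$ and $|\dot z|\ge\kappa/2$, again at least $\kappa/2$ away from the
ends. If there are any, restrict
$\ell^{-1}\varphi((z-\xi)/\ell)\,|\dot z|$ to the window of radius $t_0$
around each of them and form the mean. Here $\varphi$ is a smooth probability
density with support in $[-1/2,1/2]$.
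\end{itemize}
A function is omitted if this prescription fails to give $m$ bounded
derivatives. With high probability this does not happen. Minima are treated in
the same way after the reflection $x\to-x$.

\section{The data} \label{data}

We assume dense sampling,
\begin{equation} \label{dense}
 \Delta\le N^{-1/\beta}\;,\qquad\text{i.e.}\qquad T\le N^{1-1/\beta}.
\end{equation}
The noise level need not be small.

A time is called \emph{inner} if it is at least $\kappa$ away from the ends of
its piece. A maximum of $x$ is \emph{regular} if it occurs at an inner time and
$\ddot x\le-\kappa$ there. Let $v=(\ddot x,\dots,x^{(m)})$ be the vector of
derivatives at the maximum. We use the following conditions.
\begin{itemize}
\item[(A)] Every subinterval of $I$ of length $h/2$ contains the heights of at
least $\kappa Th$ regular maxima.
\item[(B)] $\sum(\alpha\cdot v)^2\ge\kappa T|\alpha|^2$ for all
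$\alpha\in\mathbb R^{m-1}$, where the sum runs over the regular maxima with
heights in $J$.
\item[(C)] Every level in an interval $I'$ is crossed at least $\kappa T$
times, at inner times and with $|\dot x|\ge\kappa$.
\end{itemize}
In (C), $J'$ denotes a compact interval in the interior of $I'$.

Condition (A) says that the amplitudes of the oscillations fill an interval,
as one expects in a chaotic band. It requires $T\gtrsim1/h$. Condition (B)
separates the linear terms from each other. For $m=2$ it follows from (A) after
decreasing $\kappa$. For the circuit equation~(\ref{circuit}) it says that the
points $(\ddot x,x^{(3)})$ at the maxima do not concentrate on one line
through the origin. No mixing or hyperbolicity is assumed. The conditions can
be examined on the data, since $z$ gives the heights up to $o(h)$ and the
vectors $v$ up to $o(1)$, see Section~\ref{param}.

\section{Results} \label{results}

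\begin{thm} \label{upper}
Assume Eq.~(\ref{dense}). There are constants $C_0$ and $C$ such that, for
large $N$, the following holds with probability at least $1-1/N$.
\begin{itemize}
\item[(i)] The true model $(a,g)$ belongs to $\mathcal C$.
\item[(ii)] Under (A) and (B), every $(\tilde a,\tilde g)\in\mathcal C$
satisfies
\[
 \sup_J|\tilde g-g|\le Ch^\beta
 =C\Big(\frac{\sigma^2\log N}{N}\Big)^{\beta/(2\beta+2)},\qquad
 |\tilde a-a|\le Ch^{\beta+1/2}.
\]
\item[(iii)] If (C) holds as well, then also
$\sup_{J'}|\tilde g-g|\le C\ell^\beta$.
\end{itemize}
\end{thm}

This decides between wrong parameters and a wrong type of model. Let
$\Theta_0\subset\Theta$ be any proposed family. Reject particular parameter
values if the model they define is not in $\mathcal C$. Reject the family if
$\Theta_0\cap\mathcal C$ is empty. By (i), a false rejection has probability at
most $1/N$, without conditions (A)--(C). Under (A) and (B), a family is
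rejected with probability at least $1-1/N$ unless one of its members has the
accuracy stated in (ii). For families that are linear in their parameters,
such as the polynomials of~\cite{timmer}, the test is a finite-dimensional
convex feasibility problem.

The second theorem shows that neither rate can be improved. The reference
series in it may be an uninterrupted chaotic trajectory that has been cut into
pieces, as is done for the fits in~\cite{timmer}.

\begin{thm} \label{lower}
Let the noise be Gaussian with variance $\sigma^2$. Let $(a,g)$ and $x$ obey
the bounds of Section~\ref{weak} with $M/2$ in place of $M$, and let the
pieces have length at most $M$. Consider either of two cases.
\begin{itemize}
\item[(i)] $|\dot x|+|\ddot x|\ge\kappa$ whenever $x\in J$. Put
$\varepsilon=h$.
\item[(ii)] $|\dot x|\ge\kappa$ whenever $x\in J$, and no piece starts in $J$.
Put $\varepsilon=\ell$.
\end{itemize}
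There are a constant $c>0$ and, for large $N$, models $(a,g_k)\in\Theta$ with
$\sup_J|g_k-g|=c\,\varepsilon^\beta$ that have the following property. If the
initial states of the pieces are kept fixed, the two error probabilities of
any test of $g$ against $\{g_k\}$ add up to at least $1-o(1)$. Hence every
estimator has a uniform error on $J$ of at least $c\,\varepsilon^\beta/2$,
with probability at least $1/2-o(1)$, for $g$ or for one of the $g_k$.
\end{thm}

Sections~\ref{noise}--\ref{nonparam} prove Theorem~\ref{upper}, and
Section~\ref{limits} proves Theorem~\ref{lower}.

\subsection{The effect of the noise} \label{noise}

We say that $X$ has \emph{scale} $\varsigma$ if
$E[\exp(X^2/4\varsigma^2)]\le2$. Then $|X|\le4\varsigma\sqrt{\log N}$ except
with probability $2N^{-4}$. A sum $\sum c_i\eta_i$ has scale
$\sigma(\sum c_i^2)^{1/2}$. We shall exclude $O(N)$ such exceptional events,
so their total probability is below $1/N$. All estimates refer to times at
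least $\kappa/4$ away from the ends of the pieces.

For large $N$, Eq.~(\ref{dense}) implies
\begin{equation} \label{small}
 \Delta\le h^2\le b^2\;,\qquad \sigma^2\Delta\log N\le b^{2\nu+1}.
\end{equation}
For the last inequality, note that
$b^{2\nu+1}=(\sigma^2\log N/N)^{\gamma/\beta}$ with
$\gamma=(2\beta+1)(2\nu+1)/(4\nu(\beta+1))$, and that $\gamma<1$ because
$2\beta+1<2\nu$.

Consider the $l$th derivative, $l\le\nu$, of a curve in Eq.~(\ref{smooth})
with bandwidth $c\in\{b,h\}$. Its mean is a Riemann sum for $K_c*x^{(l)}$. By
the Euler--Maclaurin formula the error of this sum is
$O(c^{-l}(\Delta/c)^\nu)=O(c^{\nu-l})$. The moment conditions give
$K_c*x^{(l)}-x^{(l)}=O(c^{\nu-l})$.

The random part has scale $O(\sigma\sqrt\Delta\,c^{-l-1/2})$ at each sampling
time. Its time derivative is
$O(c^{-l-1}\max|\eta_i|)=O(c^{-l-1}\sigma\sqrt{\log N})$. Since $\Delta\le c$,
it is therefore uniformly $O(\sigma\sqrt{\Delta\log N}\,c^{-l-1/2})$. With
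Eq.~(\ref{small}) we obtain
\begin{align}
 &|z^{(l)}-x^{(l)}|\lesssim b^{\nu-l}\qquad(0\le l\le\nu)\;,\label{pilot}\\
 &Y_r=x+B_r+Z_r\;,\qquad |B_r|\lesssim h^\nu\;,\qquad |Z_r|\le1/2\;,
 \label{copies}
\end{align}
where $Z_r$ is the random part of $Y_r$. Each of these events depends on its
own subsample only.

For a fixed function $\psi$ we have $\int\psi Z_r\,dt=\sum c_i\eta_i$ with
$c_i=\beta\Delta\int K_h(t-t_i)\psi\,dt$. The Cauchy--Schwarz inequality and
$\Delta\sum_i|K_h(t-t_i)|\lesssim1$ give
$\sum c_i^2\lesssim\Delta\|\psi\|_{L^2}^2$. Thus
\begin{equation} \label{scale}
 \int\psi Z_r\,dt\quad\text{has scale}\quad
 O(\sigma\sqrt\Delta\,\|\psi\|_{L^2})\;.
\end{equation}

We claim that, for a suitable $C_0$, simultaneously for all $W\in\mathcal W$
and all $(\tilde a,\tilde g)\in\Theta$,
\begin{equation} \label{key}
 \Big|S_W(\tilde a,\tilde g)-\int W\,\big(L_{\tilde a}x+\tilde g(x)\big)\,dt
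 \Big|\le\lambda(W)\;.
\end{equation}
Condition on subsample $0$. This fixes $z$ and the $O(1/h)$ test functions. In
the first term of Eq.~(\ref{resid}), $x$ contributes
$\int WL_{\tilde a}x\,dt$ and $B_1$ contributes $O(h^\nu\|W\|_{m,1})$. The
noise contributes a combination of the $m$ integrals $\int W^{(k)}Z_1\,dt$ with
bounded coefficients, which is covered by Eq.~(\ref{scale}).

In the second term put $e=x-z=O(\delta)$. If each product were $e^l$, the sum
would equal $\tilde g(x)+O(\delta^\beta)$, and $\delta^\beta=\zeta$. The
difference is
\[
 \prod_{r=1}^l(Y_r-z)-e^l=\sum_{r=1}^lP_{lr}\,(B_r+Z_r)\;,\qquad
 P_{lr}=e^{l-r}\prod_{1\le r'<r}(Y_{r'}-z)\;.
\]
Here $|P_{lr}|\le1$ for large $N$, so the $B_r$ contribute
$O(h^\nu\|W\|_{0,1})$. For the term with $Z_r$, condition on the subsamples
$0,\dots,r-1$. This fixes $P_{lr}$. Put $\xi_0=M+1$ and
\[
 X(\xi)=\int W P_{lr}\,1_{\{z>\xi\}}\,Z_r\,dt\;.
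\]
Since $|z|<\xi_0$ and $l+1\le\beta$,
\[
 \int WP_{lr}\,\tilde g^{(l)}(z)Z_r\,dt=\tilde g^{(l)}(-\xi_0)X(-\xi_0)
 +\int_{-\xi_0}^{\xi_0}\tilde g^{(l+1)}(\xi)X(\xi)\,d\xi\;.
\]
The modulus is at most $M|X(-\xi_0)|+M\int_{-\xi_0}^{\xi_0}|X|\,d\xi$, which no
longer depends on $\tilde g$. Each $X(\xi)$ has scale
$O(\sigma\sqrt\Delta\,\|W\|_{L^2})$ by Eq.~(\ref{scale}). By Jensen's
inequality the same holds for the mean of $|X(\xi)|$ over $\xi$. This proves
Eq.~(\ref{key}).

For the true model the integral in Eq.~(\ref{key}) vanishes, which is
part~(i). For any member of $\mathcal C$, put $\alpha=\tilde a-a$ and
$f=\tilde g-g$. Then
\begin{equation} \label{diff}
 \Big|\int W\Big(\sum_{k=1}^{m-1}\alpha_kx^{(k)}+f(x)\Big)dt\Big|
 \le2\lambda(W)\qquad(W\in\mathcal W)\;.
\end{equation}
The rest of the proof is deterministic. We write $E_k=\sup_{J_k}|f|\le2M$.

\subsection{Parametric modelling} \label{param}

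We first examine the functions $w_{j,i}$. By Eq.~(\ref{pilot}),
$|\ddot z|,|z^{(3)}|\le2M_1$. Hence $\ddot z\le-\kappa/4$ and
$\ddot x\le-\kappa/5$ for $|t-\tau_j|\le2t_0$. The windows are therefore
disjoint, and their number is $O(T)$. At their ends
$s_j^2\ge\kappa t_0^2/8\ge4R$, so $w_{j,i}$ vanishes there. Taylor's formula
gives
\begin{equation} \label{pq}
 s_j=(t-\tau_j)\sqrt q\;,\qquad \dot s_j=\frac{p}{2\sqrt q}\;,
\end{equation}
where
\[
 p=-\int_0^1\ddot z(\tau_j+\theta(t-\tau_j))\,d\theta\;,\qquad
 q=-\int_0^1(1-\theta)\,\ddot z(\tau_j+\theta(t-\tau_j))\,d\theta\;.
\]
We have $p\ge\kappa/4$ and $q\ge\kappa/8$, and $z$ has $\nu\ge m+2$ bounded
derivatives. Thus $w_{j,i}$ and its first $m$ derivatives are $O(1)$.

By Eq.~(\ref{pilot}) and concavity, $x$ has exactly one maximum $\tau_j^*$ in
the window. Its position and its height $u_j$ satisfy
\begin{equation} \label{heights}
 |\tau_j^*-\tau_j|\lesssim b^{\nu-1},\qquad|u_j-\hat u_j|\lesssim\delta\;.
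\end{equation}
Conversely, the same argument shows that every regular maximum of $x$ is one of
the $\tau_j^*$. Let $w_{j,i}^*$ be defined by Eq.~(\ref{morse}) with
$x,\tau_j^*,u_j$ in place of $z,\tau_j,\hat u_j$. This replacement changes $p$
and $q$ by $O(\mu)$, so $w_{j,i}-w_{j,i}^*=O(\mu)$. On the supports of both
functions, $x\in[u_j-3R,u_j]$. In the integral with $w_{j,i}^*$ we can
substitute $x=u_j-s^2$ exactly. Therefore
\begin{equation} \label{local}
 \int w_{j,i}\,f(x)\,dt=\int\omega_i(s)f(u_j-s^2)\,ds
 +O\Big(\mu\sup_{[u_j-3R,\,u_j]}|f|\Big)\;.
\end{equation}

For $i=3$ the main term vanishes by Eq.~(\ref{three}). This isolates the
linear coefficients. Let $v_j$ be the vector $v$ at $\tau_j^*$, let
$q_j=|\ddot x(\tau_j^*)|/2$, and let $V_j$ have the components
$\int w_{j,3}\,x^{(k)}dt$, $1\le k<m$. In the coordinate $s$ that belongs to
$x$, Eq.~(\ref{pq}) gives $t=\tau_j^*+s/\sqrt{q_j}+O(s^2)$, and hence
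\[
 x^{(k)}(t)=x^{(k)}(\tau_j^*)+x^{(k+1)}(\tau_j^*)\,s/\sqrt{q_j}+O(s^2)\;.
\]
Integration against the odd function $\omega_3$ yields
\[
 V_j=c_R\big(q_j^{-1/2}v_j+O(\sqrt R)\big)+o(1)\;,\qquad
 c_R=\int s^2\chi(s^2)\,ds>0\;,
\]
where the constant in $O(\sqrt R)$ does not depend on $R$.

The weights $\hat v_j=(\ddot z,\dots,z^{(m)})(\tau_j)$ in the test functions of
kind (b) equal $v_j+o(1)$. Put
$\Gamma=T^{-1}\sum_{\hat u_j\in J_1}\hat v_jV_j^{\top}$. This sum includes all
regular maxima with heights in $J$, and $q_j\le M_1/2$. Condition (B) thus
gives
\begin{equation} \label{gram}
 \alpha\cdot\Gamma\alpha\ge
 c_R\Big[\kappa\sqrt{2/M_1}-C\sqrt R\Big]|\alpha|^2-o(1)|\alpha|^2\;,
\end{equation}
with $C$ independent of $R$. By the choice of $R$, the inverse of $\Gamma$ is
bounded for large $N$.

Since the windows are disjoint, the functions of kind (b) have
$\|W\|_{m,2}\lesssim T^{-1/2}$ and $\|W\|_{m,1}\lesssim1$. Moreover,
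\begin{equation} \label{unit}
 \sigma\sqrt{\Delta\log N}\;T^{-1/2}=h^{\beta+1}=\ell^{\beta+m+1/2}.
\end{equation}
Hence $\lambda(W)\lesssim\zeta$. Equations~(\ref{diff}) and~(\ref{local}) now
give $|\Gamma\alpha|\lesssim\zeta+\mu E_2$, and so
\begin{equation} \label{alpha}
 |\alpha|\lesssim\zeta+\mu E_2\;.
\end{equation}

\subsection{Nonparametric modelling} \label{nonparam}

We need an elementary interpolation bound. Let $\phi^{(n)}$, $n\ge1$, be
H\"older continuous with exponent $\vartheta\in(0,1]$ and constant $O(1)$.
Consider a grid of spacing $\varepsilon$. Suppose that each grid point within
$(2n+3)\varepsilon$ of $\xi$ has, at distance at most $3\varepsilon/4$, a point
where $|\phi|\le D$. Then
\begin{equation} \label{interp}
 |\phi(\xi)|+\varepsilon|\phi'(\xi)|\lesssim D+\varepsilon^{n+\vartheta}.
\end{equation}
Indeed, taking every second grid point gives $n+1$ such points that are at
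least $\varepsilon/2$ apart. At these points the Taylor polynomial of degree
$n$ about $\xi$ is $O(D+\varepsilon^{n+\vartheta})$. Lagrange's formula for
this polynomial yields Eq.~(\ref{interp}).

Put $F=A*f$ and $G=\rho*f$. As $A$ is nonincreasing on $(0,\infty)$, for $d>0$
\[
 \int|A(y)-A(y-d)|\,dy=2\int_0^dA(y)\,dy\le4\sqrt d\;.
\]
Hence $F^{(\beta)}=A*f^{(\beta)}$ is H\"older continuous with exponent $1/2$
and constant $O(1)$. The same holds for $G^{(\beta)}$, because $\rho$ is
smooth.

Let $2\le k<k_0$ and consider a cell within distance $3R/2$ of $J_k$. Apply
(A) to its central half. By Eq.~(\ref{heights}) and $\delta=o(h)$, the cell
contains at least $\kappa Th$ heights $\hat u_j$. Its two test functions of
kind (a) therefore have $\|W\|_{m,2}\lesssim(Th)^{-1/2}$ and
$\|W\|_{m,1}\lesssim1$. By Eq.~(\ref{unit}), $\lambda(W)\lesssim\zeta$.

For the maxima of this cell, $[u_j-3R,u_j]\subset J_{k+1}$.
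Equations~(\ref{three}), (\ref{diff}), (\ref{local}) and~(\ref{alpha}) then
show that the means of $F(u_j)$ and of $G(u_j)$ over the cell are $O(D_k)$,
where
\[
 D_k=\zeta+\mu E_{k+1}\;.
\]
By the intermediate value theorem, each mean is attained within $3h/4$ of the
centre of the cell. We apply Eq.~(\ref{interp}) with $\varepsilon=h$,
$n=\beta$ and $\vartheta=1/2$. Since $h^{\beta+1/2}\le D_k$, we obtain
\begin{equation} \label{FG}
 |F|+h|F'|+|G|\lesssim D_k\qquad\text{within distance $R$ of $J_k$}\;.
\end{equation}

Now let $\xi\in J_k$. Split the integral in Eq.~(\ref{inversion}) at $y=h$ and
integrate the outer part by parts. With suprema over $[\xi-R,\xi]$,
\[
 \Big|\int_0^RA(y)F'(\xi-y)\,dy\Big|\le2\sqrt h\,\sup|F'|+2A(h)\sup|F|
 \lesssim h^{-1/2}D_k\;.
\]
This is the loss of half a derivative. Using
$\mu h^{-1/2}\le h^{1/(4\beta)}$, we arrive at
\begin{equation} \label{iterate}
 E_k\lesssim h^\beta+h^{1/(4\beta)}E_{k+1}\qquad(2\le k<k_0)\;.
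\end{equation}
These are $4\beta^2$ inequalities, and $E_{k_0}\le2M$. Inserting them into one
another gives $E_2\lesssim h^\beta$. Equation~(\ref{alpha}) then gives
$|\alpha|\lesssim\zeta$. This proves part~(ii).

For part~(iii), let $\xi\in\ell\mathbb Z\cap I'$. By (C) and Eq.~(\ref{pilot}),
the test function of kind (c) is a mean over at least $\kappa T$ crossings.
Within $2t_0$ of each of them $|\dot z|\ge\kappa/4$, so the windows are
disjoint. Each term is nonnegative, has integral one and a support of length
$O(\ell)$. Its $l$th derivative is $O(\ell^{-l-1})$. Consequently
\[
 \|W\|_{m,2}\lesssim T^{-1/2}\ell^{-m-1/2},\qquad
 \|W\|_{m,1}\lesssim\ell^{-m},\qquad\|W\|_{0,1}=1\;.
\]
Equation~(\ref{unit}) and $h\le\ell$ give $\lambda(W)\lesssim\ell^\beta$. By
Eq.~(\ref{diff}) and $|\alpha|\lesssim\zeta$, the weighted mean
$\int Wf(x)\,dt$ is $O(\ell^\beta)$. It is a value of $f$ within $3\ell/4$ of
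$\xi$. Equation~(\ref{interp}) with $\varepsilon=\ell$, $n=\beta-1$ and
$\vartheta=1$ completes the proof of Theorem~\ref{upper}.

\subsection{Limits of modelling} \label{limits}

We use the standard comparison with a mixture of local
alternatives~\cite{ingster}. The specific task is to bound the response of the
trajectory to them.

Let $\Psi$ be smooth with support in $(-1,1)$ and $\sup|\Psi^{(m)}|=1$. Place
$n\asymp1/\varepsilon$ adjacent intervals
$I_k=[\xi_k-\varepsilon,\xi_k+\varepsilon]$ in $J$ and put
\[
 g_k=g+f_k\;,\qquad
 f_k(\xi)=c\,\varepsilon^\beta\,\Psi^{(m)}((\xi-\xi_k)/\varepsilon)\;.
\]
For small $c$, $(a,g_k)\in\Theta$. For $l\le m$ the function $f_k$ has an
$l$-fold primitive $\Phi_{k,l}$ with support inside $I_k$ and
$|\Phi_{k,l}|\lesssim c\,\varepsilon^{\beta+l}$. Implied constants do not
depend on $c$.

Consider one piece and let it start at time $0$. Let $x+e_k$ be the solution
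for $g_k$ with the same initial state. Then
\[
 L_ae_k=-[g_k(x+e_k)-g_k(x)]-f_k(x)\;.
\]
Let $H$ be the impulse response of $L_a$. It is smooth, and
$H(0)=\dots=H^{(m-2)}(0)=0$. Define
\[
 U_k(t)=\int_0^tH(t-t')\,f_k(x(t'))\,dt'\;.
\]
Since $|g_k'|\le M$, we have $|e_k(t)|\le|U_k(t)|+C\int_0^t|e_k|\,dt'$. Summing
over $k$ and applying Gronwall's inequality gives
$\sup_t\sum_k|e_k|\lesssim\sup_t\sum_k|U_k|$. We shall deduce that
\begin{equation} \label{response}
 \sup_t\sum_k|e_k(t)|\lesssim c\,\Lambda\;,\qquad
 \Lambda=\begin{cases}h^{\beta+1/2}&\text{in case (i)},\\
 \ell^{\beta+m}&\text{in case (ii)}.\end{cases}
\end{equation}

\emph{Case (i).} Divide the piece into $O(1)$ intervals of length at most
$\kappa/(4M_1)$. On each interval in which $x$ meets $J$, either
$|\dot x|\ge\kappa/4$ throughout or $|\ddot x|\ge\kappa/4$ throughout. There
$x$ has at most two monotone branches. The time spent in $I_k$ is therefore
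$O(\sqrt h)$. It is also $O(h/\upsilon_k)$, where $\upsilon_k$ is the minimum
of $|\dot x|$ over that time. The first bound gives
$|U_k|\lesssim c\,h^{\beta+1/2}$.

Let $\mathcal U$ consist of the two end values of $x$ and its values at
extrema with $|\ddot x|\ge\kappa/4$. Such extrema are at least
$\kappa/(4M_1)$ apart, so $\mathcal U$ has $O(1)$ elements. Let $d_k$ be the
distance from $\xi_k$ to $\mathcal U$. Suppose that $d_k\ge2h$ and that $I_k$
is visited. We claim that $\upsilon_k^2\gtrsim d_k$.

This is clear if $\upsilon_k\ge\kappa^2/(16M_1)$, because $d_k$ is bounded.
Otherwise start at the time at which $\upsilon_k$ is attained. There
$|\ddot x|\ge\kappa/2$. Move in the direction in which $|\dot x|$ decreases.
Within a time $4\upsilon_k/\kappa\le\kappa/(4M_1)$ one reaches an end of the
piece or an extremum with $|\ddot x|\ge\kappa/4$. Hence
$d_k\le h+4\upsilon_k^2/\kappa$, and the claim follows.

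Write $f_k(x)=\dot x^{-1}\,d\Phi_{k,1}(x)/dt'$ and integrate by parts. There
are no boundary terms, since $H(0)=0$ and $x(0)\notin I_k$. The derivative of
$H(t-t')/\dot x(t')$ is $O(\upsilon_k^{-2})$, so
\[
 |U_k|\lesssim c\,h^{\beta+1}\,\upsilon_k^{-2}\,\frac{h}{\upsilon_k}
 \lesssim c\,h^{\beta+1/2}\Big(\frac h{d_k}\Big)^{3/2}.
\]
The $\xi_k$ are $2h$ apart and $\sum j^{-3/2}$ converges. Only $O(1)$ indices
have $d_k<2h$. This gives Eq.~(\ref{response}).

\emph{Case (ii).} Now $|\dot x|\ge\kappa$ on the support of the integrand, and
we integrate by parts $m$ times in the same way. This involves derivatives of
$x$ up to order $m+1$. Boundary terms at $t'=0$ vanish because $x(0)\notin J$.
At $t'=t$ the first $m-1$ of them vanish because of the zero of $H$. The last
boundary term and the remaining integral contain $\Phi_{k,m}(x)$ with bounded
factors. Thus
\[
 |U_k(t)|\lesssim c\,\ell^{\beta+m}\Big(1_{\{x(t)\in I_k\}}
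 +\int_0^t1_{\{x(t')\in I_k\}}\,dt'\Big)\;,
\]
and summation over $k$ gives Eq.~(\ref{response}).

In both cases $N\varepsilon\Lambda^2=\sigma^2\log N$. By Eq.~(\ref{response}),
at least half of the indices $k$ satisfy
$\sum_i|e_k(t_i)|\lesssim cN\Lambda/n$. Keep only these, and let $n'$ be their
number. Put $m_{kl}=\sigma^{-2}\sum_ie_k(t_i)e_l(t_i)$. Using
Eq.~(\ref{response}) once more,
\[
 \sum_l|m_{kl}|\le C c^2N\varepsilon\Lambda^2/\sigma^2=Cc^2\log N\;.
\]
Let $\mathcal L$ be the likelihood ratio of the uniform mixture of the
alternatives with respect to the reference model. Under the latter,
\[
 E[(\mathcal L-1)^2]=\frac1{n'^2}\sum_{k,l}(e^{m_{kl}}-1)
 \le\frac1{n'^2}\sum_k\Big(e^{\sum_l|m_{kl}|}-1\Big)
 \le\frac{N^{Cc^2}}{n'}\;.
\]
The number $n'$ grows at least like a positive power of $N$. For small $c$ the
right hand side therefore tends to zero, and so does the total variation
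distance between the two distributions. This is the statement on tests. For an
estimator $\hat g$, apply it to the test that rejects if
$\sup_J|\hat g-g|\ge c\,\varepsilon^\beta/2$. Theorem~\ref{lower} is proved.

It remains to see that the two theorems apply to the same series. By
Eqs.~(\ref{dyn}) and~(\ref{response}), the alternatives change $x$ and its
first $m$ derivatives by $O(\varepsilon^\beta)$, and $x$ itself by
$O(\Lambda)=o(h)$. They thus inherit (A)--(C) from any reference series that
fulfils these with $2\kappa$ in place of $\kappa$, with length $h/4$ in (A),
and with a slightly smaller $J$ and a slightly larger $I'$.

Such series exist for every $a$ and every $g$ that is positive at some point
$\xi$. Let $I$ be a short interval around $\xi$. Take short pieces of equal
length, each centred at one maximum, with equally spaced heights $u$ that fill
$I$. For $m=2$ this determines the pieces. For $m\ge3$ let
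$(\ddot x,\dots,x^{(m-1)})$ at the maximum run cyclically through $m-1$
affinely independent vectors $p_i$ with negative first entries. By
Eq.~(\ref{dyn}), $v$ is the image of $(p_i,g(u))$ under a fixed invertible
linear map, and the vectors $(p_i,g(\xi))$ are linearly independent. For small
$\kappa$ and large $M$, conditions (A), (B) and case (i) therefore hold once
$Th$ exceeds a constant. Adding equally many pieces that pass at high speed
through a short interval $I'$ above $I$ gives (C), and case (ii) for $J'$.

\section{Discussion}

For the class of equations used in~\cite{timmer}, we replaced the sequence of
fitting, nonparametric exploration and refitting by one convex set of models.
This set rejects a correct model with probability at most $1/N$. It detects a
wrong one, and determines the nonlinearity, at the optimal rate. The result
covers durations from order $N^{1/(2\beta+2)}$ up to $N^{1-1/\beta}$.

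The effect of observational noise on the nonparametric step depends on the
geometry of the series. Take $m=3$ and $\beta=2$, and disregard logarithms. An
accuracy $\epsilon$ then needs of the order of $\epsilon^{-11/2}$ data at
amplitudes that are only crossed, and $\epsilon^{-3}$ data at amplitudes
covered by turning points. A periodic orbit turns at finitely many heights, so
a regime with a continuum of amplitudes is the better one for identification.

The smoothness of $g$ is used only locally. Suppose that it holds on $I$ and
that $g$ is merely bounded elsewhere. Keep only the test functions of kind (b)
and those of kind (a) with cells in $J_{k_0}$. Then $z$ still converges
uniformly to $x$, the windows involve only values of $x$ in the interior of
$I$, and parts (i) and (ii) of Theorem~\ref{upper} follow as before. In this
form the test applies to the original circuit nonlinearity examined
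in~\cite{timmer}, on intervals that avoid its kinks at $x=\pm1.2$.

Several limitations should be stated. We have not reanalyzed the measured
series, and we have not proved that the circuit attractor satisfies (A) and
(B). The constants are not optimized, and a degree of smoothness $\beta$ has to
be specified. The lower bounds concern Gaussian noise and pieces of bounded
length. Theorem~\ref{upper} also holds for one uninterrupted trajectory, but we
do not claim optimality there, since the phase of the oscillation over long
times may carry further information.

The essential requirement is that the nonlinearity depends on the measured
variable alone. This includes the circuit equation~(\ref{circuit}), mechanical
oscillators with linear damping and an unknown restoring force, and feedback
loops with one static nonlinearity and an all-pole linear filter.

\end{document}
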